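\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\emph}[1]{{\bfseries\itshape #1}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{^\star}
\newcommand{\spi}{^{\scriptscriptstyle(1)}}
\newcommand{\ul}{\underline}
\newcommand{\Jpi}{\mathcal{J}\pi}
\newcommand{\dJpi}{\mathcal{J}^\dag\pi}
\newcommand{\dVpi}{\mathcal{V}^*\pi}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\leg}{\widehat{\mathcal{F}}_L}
\newcommand{\legd}{\mathcal{F}_L}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
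\newcommand{\dds}{\frac{d}{ds}\Big\vert_{s=0}}

\begin{document}

\title[The variational theorem on Lie algebroids]{Field theory on Lie algebroids: a short proof of the variational theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebroids, Cartan form, first variation, multisymplectic forms}
\subjclass[2020]{58A20, 70S05, 49S05, 53D17}

\begin{abstract}
Mart\'{\i}nez proved that, for a first order field theory on a Lie algebroid, the critical sections of the action are the solutions of a multisymplectic equation, and also of an explicit system of partial differential equations. We give a simpler proof. Every fibre coordinate of the jet manifold is represented by a form on the Lie algebroid itself. In terms of these forms, the multisymplectic equation and the variation of the Lagrangian have two terms each, and the Leibniz rule relates them. Complete lifts, repeated jets and the coordinate expansion of the multisymplectic form are not needed. The same calculation gives Noether's theorem and the equivalence with the Hamiltonian formalism.
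\end{abstract}

\maketitle

\section{Introduction}

Lagrangian Mechanics on a Lie algebroid goes back to Weinstein~\cite{Weinstein}, and it received a symplectic formulation in~\cite{LMLA}. Mart\'{\i}nez carried the theory over to fields in~\cite{Var,Multi}. The bundle of fields is replaced there by a surjective morphism of Lie algebroids $\pi\colon E\to F$, and a field is a morphism $\Phi$ with $\pi\circ\Phi=\id$. A Lagrangian $L$ determines a Cartan form $\Theta_L$ and a form $\Omega_L=-d\Theta_L$. The central result of~\cite{Multi} states that, for $F=TN$, three descriptions of the field equations agree:
\begin{itemize}
\item the \textsl{variational} one, in which $\Phi$ is critical for the action,
\item the \textsl{local} one, a system of partial differential equations, and
\item the \textsl{multisymplectic} one, $\Phi\spi{}\pb i_X\Omega_L=0$ for all vertical $X$.
\end{itemize}
Our purpose is to give a simpler proof of this result, which is Theorem~\ref{main} below. The Lagrangian may be singular and the Lie algebroid $E$ is arbitrary.

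The proof in~\cite{Multi} has two halves. One of them studies repeated jets and their holonomy, expands $\Omega_L$ in second derivatives of $L$, and then collects these into a total derivative. The other prolongs the flow of a section $\sigma$ of $E$ to a Lie algebroid over the jet manifold. It identifies the result with the flow of a complete lift $\sigma\spi$, computes $\sigma\spi$ from its action on contact forms, and finally controls the difference between $(f\sigma)\spi$ and $f\sigma\spi$.

The most direct earlier argument that we know is in~\cite{Var}, and it is reproduced in the survey~\cite{Survey}. It constructs the complete lift as a vector field on the jet manifold, computes its components and integrates by parts. It relates only the first two descriptions, so the expansion of $\Omega_L$ is still required for the third. In Mechanics, Grabowska and Grabowski~\cite{GrGr} replace lifts of sections by a relation between double vector bundles, and work without a Cartan form. For a $k$-symplectic version of the theory see~\cite{kSym}.

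\medskip

We replace both halves by a single observation. Let $\omega$ be the volume form and let $z^I$ run over all the fibre coordinates of the jet manifold, positions and velocities alike. There are forms $\eta^I$ on $E$ such that $\Phi\pb\eta^I=z^I(\Phi)\,\omega$ for every section $\Phi$, and in terms of them
$$
\Theta_L=L\omega+\pd{L}{z^I}\,(\eta^I-z^I\omega).
$$
Since $\eta^I$ lives on $E$, the variation of $z^I$ is given by the Lie derivative $i_\sigma d\eta^I+di_\sigma\eta^I$, and nothing has to be lifted. The same two contractions $i_\sigma d\eta^I$ and $i_\sigma\eta^I$ appear in the multisymplectic equation. The two expressions are therefore compared by the Leibniz rule, before any structure function is written.

The ingredients of this observation are known. Adding multiples of the constraints to $L\omega$ is the method of Lepage~\cite{Lepage}, Griffiths~\cite{Griffiths} and Gotay~\cite{Gotay}, and it is used in the unified formalism of~\cite{Multi}. Affine functions of a jet are commonly represented by forms on the Hamiltonian side~\cite{CaCrIb,Multi}, and in~\cite{Var} the complete lift is characterized by its action on such functions. The first variation formula is classical for tangent bundles~\cite{GoSt} and is due to Mart\'{\i}nez for Lie algebroids. What we contribute is the shorter route to it.

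\medskip

Section~\ref{preliminaries} recalls the calculus on a Lie algebroid, and section~\ref{jets} introduces jets and the forms $\eta^I$. In section~\ref{Lagrangian} we evaluate the multisymplectic equation, and in section~\ref{variational} we prove the main theorem and Noether's theorem. Section~\ref{Hamiltonian} deduces the Hamiltonian equivalence theorem of~\cite{Multi}. Two points in the statement of the main theorem, the class of variations and one sign, are illustrated in section~\ref{examples}.

\subsection*{Notation}
We work with smooth objects and with manifolds without boundary. Repeated indices are summed. A $p$-form on a vector bundle $E$ is a section of $\bigwedge^pE^*$. For a vector bundle map $\Phi$ we write $\ul\Phi$ for its base map and $\Phi\pb$ for the pullback of forms.

\section{Preliminaries on Lie algebroids}
\label{preliminaries}

This section contains only standard material.

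\subsection*{Exterior differential and morphisms}
A Lie algebroid $E\to M$ with anchor $\rho$ has an exterior differential $d$. It is the derivation of degree one given on functions and 1-forms by
$$
df(\sigma)=\rho(\sigma)f,
\qquad
d\beta(\sigma,\zeta)=\rho(\sigma)\beta(\zeta)-\rho(\zeta)\beta(\sigma)-\beta([\sigma,\zeta]).
$$
It satisfies $d^2=0$, and so it commutes with the Lie derivative $d_\sigma=i_\sigma d+di_\sigma$. A vector bundle map $\Phi$ between Lie algebroids is a \emph{morphism} if $\Phi\pb d=d\Phi\pb$. On functions this condition means $\rho\circ\Phi=T\ul\Phi\circ\rho$.

\subsection*{Prolongation}
The \emph{prolongation} of a fibre bundle $\nu\colon P\to M$ is
$$
\T^EP=\{(b,v)\in E\times TP\mid \rho(b)=T\nu(v)\}.
$$
It is a Lie algebroid over $P$ with anchor $(b,v)\mapsto v$, and the projection $(b,v)\mapsto b$ is a morphism to $E$ (see~\cite{HiMa}). We denote a form on $E$ and its pullback to $\T^EP$ by the same symbol.

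\subsection*{Flow of a section}
The variations of a field are defined by means of the following construction (see for instance the appendix of~\cite{CrFe}). We include a proof.

\begin{proposition}\label{flow}
A section $\sigma$ of $E$ generates a local flow $\Psi_s$ of morphisms of $E$ with $\frac{d}{ds}\Psi_s\pb=\Psi_s\pb d_\sigma$. The flow is the identity outside $\supp\sigma$, and it is complete if $\supp\sigma$ is compact.
\end{proposition}

\begin{proof}
Take a local basis $\{e^j\}$ of 1-forms, with associated fibre coordinates $w^j$, and write $d_\sigma e^j=D^j_ke^k$. The vector field $\dot m=\rho(\sigma(m))$, $\dot w^j=D^j_k(m)w^k$ acts as $d_\sigma$ on functions on $M$ and on fibrewise linear functions, so it is globally defined on $E$. It vanishes outside $\supp\sigma$. Since it is linear in $w$, its flow $\Psi_s$ is fibrewise linear and exists as long as the flow of $\rho(\sigma)$ does.

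The derivative of $\Psi_s\pb$ at $s=0$ is $d_\sigma$ on functions and 1-forms, and hence on all forms. The group law gives $\frac{d}{ds}\Psi_s\pb=\Psi_s\pb d_\sigma=d_\sigma\Psi_s\pb$. Thus $\Psi_s\pb d\Psi_{-s}\pb$ has derivative $\Psi_s\pb(d_\sigma d-dd_\sigma)\Psi_{-s}\pb=0$, and it equals $d$.
\end{proof}

\section{Jets}
\label{jets}

We fix Lie algebroids $E\to M$ and $F\to N$ and a fibrewise surjective morphism $\pi\colon E\to F$ over a fibre bundle $\ul\pi\colon M\to N$. We put $K=\ker\pi$ and $r=\operatorname{rank}F$, and we fix a nowhere vanishing $r$-form $\omega$ on $F$. Forms on $F$ are identified with their pullbacks by $\pi$.

\subsection*{Jets and sections}
A \emph{jet} at $m\in M$ is a linear map $\phi\colon F_{\ul\pi(m)}\to E_m$ with $\pi\circ\phi=\id$. Jets form an affine bundle $\Jpi\to M$. A \emph{section} of $\pi$ is a vector bundle map $\Phi\colon F\to E$ with $\pi\circ\Phi=\id$. Its restrictions to the fibres of $F$ are jets, and they define a map $\check\Phi\colon N\to\Jpi$.

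When the section $\Phi$ is a morphism, its \emph{jet prolongation} is the map
$$
\Phi\spi\colon F\to\T^E\Jpi,
\qquad
\Phi\spi(b)=\bigl(\Phi(b),T\check\Phi(\rho(b))\bigr).
$$
The two components of this definition say that
\begin{equation}\label{prolongation}
\Phi\spi{}\pb\beta=\Phi\pb\beta
\qquad\text{and}\qquad
\Phi\spi{}\pb df=d(f\circ\check\Phi)
\end{equation}
for a form $\beta$ on $E$ and a function $f$ on $\Jpi$.

Take fibred coordinates $(x^i,u^A)$ on $M$ and a local basis $\{\bar e_a\}$ of $F$. Take a local basis $\{e_a,e_\alpha\}$ of $E$ such that $e_a$ projects to $\bar e_a$ and $e_\alpha$ lies in $K$, with dual basis $\{e^a,e^\alpha\}$. The relation $\phi(\bar e_a)=e_a+y^\alpha_ae_\alpha$ defines coordinates $(x^i,u^A,y^\alpha_a)$ on $\Jpi$. The structure functions that we need are given by
$$
du^A=\rho^A_ae^a+\rho^A_\alpha e^\alpha
\qquad\text{and}\qquad
C^\gamma_{jk}=e^\gamma([e_j,e_k])=-de^\gamma(e_j,e_k),
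$$
where $j$ and $k$ are indices of either type. As in~\cite{Multi}, we set $Z^\gamma_{a\alpha}=C^\gamma_{a\alpha}+C^\gamma_{\beta\alpha}y^\beta_a$.

\subsection*{Coordinates as forms}
Put $\omega_a=i_{\bar e_a}\omega$, so that $e^b\wedge\omega_a=\delta^b_a\omega$. We use one index $I$ for all the fibre coordinates of $\Jpi\to N$, and to each of them we attach a local $r$-form on $E$:
$$
(z^I)=(u^A,\;y^\alpha_a),
\qquad
(\eta^I)=(u^A\omega,\;e^\alpha\wedge\omega_a).
$$
Any section $\Phi$ of $\pi$ fixes the forms on $F$ and satisfies $\Phi\pb e^\alpha=(y^\alpha_b\circ\check\Phi)e^b$. Hence
\begin{equation}\label{key}
\Phi\pb\eta^I=(z^I\circ\check\Phi)\,\omega .
\end{equation}

\section{The Lagrangian formalism}
\label{Lagrangian}

Let $L$ be any function on $\Jpi$, and write $L_I=\partial L/\partial z^I$. In this section $F$ is an arbitrary Lie algebroid.

\subsection*{Cartan forms}
The Cartan form of~\cite{Multi} is the $r$-form on $\T^E\Jpi$ given by
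$$
\Theta_L=L\omega+\pd{L}{y^\alpha_a}(e^\alpha-y^\alpha_be^b)\wedge\omega_a,
$$
and $\Omega_L=-d\Theta_L$. To see that they are globally defined, let $\dJpi$ be the bundle of $r$-forms on $E$ that vanish when two arguments lie in $K$. It is spanned by $\omega$ and the $e^\alpha\wedge\omega_a$, so $\lambda\mapsto(\phi\mapsto\phi\pb\lambda/\omega)$ identifies its elements with the affine functions on the fibres of $\Jpi$. The value of $\Theta_L$ at $\phi$ is the element $\leg(\phi)\in\dJpi$ that corresponds to the first order Taylor polynomial of $L$ along the fibre at $\phi$.

Since $\eta^A-u^A\omega=0$, we may write
\begin{equation}\label{Theta}
\Theta_L=L\omega+L_I(\eta^I-z^I\omega).
\end{equation}
The forms $d\omega$ and $dx^i\wedge\omega$ vanish, because they are $(r+1)$-forms on $F$. Therefore $d(L\omega)=L_I\,d(z^I\omega)$, and these two terms cancel when we differentiate~\eqref{Theta}. What remains is
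\begin{equation}\label{dTheta}
d\Theta_L=L_I\,d\eta^I+dL_I\wedge(\eta^I-z^I\omega).
\end{equation}

\subsection*{Euler-Lagrange equations}
A section $X$ of a prolongation is \emph{vertical} over $F$ if its first component lies in $K$. A section $\Phi$ of $\pi$ is a solution of the \emph{Euler-Lagrange equations} if it is a morphism and $\Phi\spi{}\pb i_X\Omega_L=0$ for every section $X$ of $\T^E\Jpi$ vertical over $F$.

\begin{proposition}\label{contraction}
Let $\Phi$ be a section of $\pi$ which is a morphism, and put $p_I=L_I\circ\check\Phi$. Let $X$ be vertical over $F$, and let $\sigma$ be its first component along $\check\Phi$. Then
\begin{align}
\Phi\spi{}\pb i_X\Theta_L&=p_I\,\Phi\pb i_\sigma\eta^I,\label{J}\\
\Phi\spi{}\pb i_X\Omega_L&=dp_I\wedge\Phi\pb i_\sigma\eta^I-p_I\,\Phi\pb i_\sigma d\eta^I.\label{E}
\end{align}
\end{proposition}

\begin{proof}
Since $i_X\omega=0$, formulas~\eqref{Theta} and~\eqref{dTheta} give $i_X\Theta_L=L_I\,i_X\eta^I$ and
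$$
i_X\Omega_L=dL_I\wedge i_X\eta^I-L_I\,i_Xd\eta^I-(i_XdL_I)(\eta^I-z^I\omega).
$$
We pull back using~\eqref{prolongation}. The last term disappears by~\eqref{key}.
\end{proof}

Thus the left hand sides of~\eqref{J} and~\eqref{E} depend on $X$ only through $\sigma$, pointwise and linearly. Every $\sigma$ occurs, because $\Jpi\to M$ is a submersion. For a given $\Phi$, each $\sigma\in\Sec(K)$ therefore determines two global forms on $F$,
$$
J(\sigma)=\Phi\spi{}\pb i_X\Theta_L
\qquad\text{and}\qquad
\EL(\sigma)=\Phi\spi{}\pb i_X\Omega_L,
$$
and the Euler-Lagrange equations say that $\EL=0$.

\subsection*{Local expression}
For $\sigma=e_\alpha$ we have $\Phi\pb i_{e_\alpha}de^\gamma=Z^\gamma_{b\alpha}e^b$, and hence
\begin{align*}
\Phi\pb i_{e_\alpha}\eta^A&=0,
&\Phi\pb i_{e_\alpha}d\eta^A&=\rho^A_\alpha\,\omega,\\
\Phi\pb i_{e_\alpha}\eta^\gamma_a&=\delta^\gamma_\alpha\,\omega_a,
&\Phi\pb i_{e_\alpha}d\eta^\gamma_a&=Z^\gamma_{a\alpha}\,\omega-\delta^\gamma_\alpha\,d\omega_a.
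\end{align*}
Here and in the local formulas below, all functions are evaluated along $\check\Phi$. Substitution in~\eqref{E} gives
\begin{equation}\label{local}
\EL(e_\alpha)=d\left(\pd{L}{y^\alpha_a}\,\omega_a\right)
-\left(\pd{L}{y^\gamma_a}Z^\gamma_{a\alpha}+\pd{L}{u^A}\rho^A_\alpha\right)\omega .
\end{equation}

\section{Variational calculus}
\label{variational}

We first vary the Lagrangian density, which can be done for any $F$. We then take $F=TN$ and integrate.

\subsection*{First variation}
Let $\Phi$ be a section of $\pi$ which is a morphism, and let $\Psi_s$ be the flow of a section $\sigma$ of $K$. The contraction $i_\sigma$ annihilates the forms on $F$ and their differentials, and therefore so does $d_\sigma$. Proposition~\ref{flow} then gives $\pi\circ\Psi_s=\pi$. Thus $\Phi_s=\Psi_s\circ\Phi$ is, where defined, again a section of $\pi$ and a morphism.

\begin{proposition}\label{variation}
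We have $\dds(L\circ\check\Phi_s)\,\omega=dJ(\sigma)-\EL(\sigma)$.
\end{proposition}

\begin{proof}
By the chain rule and~\eqref{key}, applied to $\Phi_s$,
\begin{align*}
\dds(L\circ\check\Phi_s)\,\omega
&=p_I\,\dds\Phi\pb\Psi_s\pb\eta^I\\
&=p_I\,d\,\Phi\pb i_\sigma\eta^I+p_I\,\Phi\pb i_\sigma d\eta^I\\
&=d\bigl(p_I\,\Phi\pb i_\sigma\eta^I\bigr)
 -\bigl(dp_I\wedge\Phi\pb i_\sigma\eta^I-p_I\,\Phi\pb i_\sigma d\eta^I\bigr).
\end{align*}
The two parentheses are~\eqref{J} and~\eqref{E}.
\end{proof}

\subsection*{Equations for critical sections}
Now let $F=TN$, with $N$ oriented by $\omega$. The \emph{action} is $\mathcal S(\Phi)=\int_N(L\circ\check\Phi)\,\omega$. If $\sigma$ has compact support, then $\Phi_s=\Phi$ outside the compact set $\ul\pi(\supp\sigma)$. When $N$ is not compact, the derivative of $\mathcal S(\Phi_s)$ is computed, as usual, on a relatively compact neighbourhood of that set.

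\begin{definition}\label{critical}
A section $\Phi$ of $\pi$ which is a morphism is \emph{critical} if $\dds\mathcal S(\Psi_s\circ\Phi)=0$ for the flow $\Psi_s$ of every compactly supported section of $K$.
\end{definition}

These are the variations used in~\cite{Multi}. They cannot be replaced by arbitrary curves of morphisms, as we show in section~\ref{examples}.

\begin{theorem}[Mart\'{\i}nez~\cite{Multi}]\label{main}
Let $F=TN$. For a section $\Phi$ of $\pi$, each of the following statements implies the others.
\begin{enumerate}
\item $\Phi$ is a morphism and is critical for $\mathcal S$.
\item In adapted coordinates with $\omega=dx^1\wedge\dots\wedge dx^r$ and $\bar e_a=\partial/\partial x^a$, the components $u^A(x)$, $y^\alpha_a(x)$ of $\Phi$ satisfy
\begin{align*}
&\pd{u^A}{x^a}=\rho^A_a+\rho^A_\alpha y^\alpha_a,\\
&\pd{y^\alpha_a}{x^b}-\pd{y^\alpha_b}{x^a}
 +C^\alpha_{b\gamma}y^\gamma_a-C^\alpha_{a\gamma}y^\gamma_b
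 +C^\alpha_{\beta\gamma}y^\beta_by^\gamma_a+C^\alpha_{ba}=0,\\
&\frac{d}{dx^a}\left(\pd{L}{y^\alpha_a}\right)
 =\pd{L}{y^\gamma_a}Z^\gamma_{a\alpha}+\pd{L}{u^A}\rho^A_\alpha.
\end{align*}
\item $\Phi$ is a morphism and $\Phi\spi{}\pb i_X\Omega_L=0$ for every $X$ vertical over $F$.
\end{enumerate}
\end{theorem}

\begin{proof}{}
[$(1)\Leftrightarrow(3)$] If $\sigma$ has compact support, so has $J(\sigma)$. Proposition~\ref{variation} and Stokes' theorem give
$$
\dds\mathcal S(\Phi_s)=-\int_N\EL(\sigma).
$$
Hence $\Phi$ is critical if $\EL=0$. Suppose instead that some $\EL(\sigma)$ is nonzero at a point $n$, and let $f\ge0$ be a bump function at $\ul\Phi(n)$. If its support is small enough, then $\EL(f\sigma)=(f\circ\ul\Phi)\,\EL(\sigma)$ does not change sign and has nonzero integral. So $\Phi$ is not critical.

[$(2)\Leftrightarrow(3)$] The operator $d\Phi\pb-\Phi\pb d$ vanishes on the forms on $F$. By the chain and Leibniz rules, $\Phi$ is a morphism exactly when this operator also vanishes on $u^A$ and $e^\alpha$. The condition on $u^A$, evaluated on $\bar e_a$, is the first equation. The condition on $e^\alpha$, evaluated on $(\bar e_b,\bar e_a)$, is
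$$
\pd{y^\alpha_a}{x^b}-\pd{y^\alpha_b}{x^a}
=de^\alpha\bigl(e_b+y^\beta_be_\beta,\;e_a+y^\gamma_ae_\gamma\bigr),
$$
which is the second. Finally $d\omega_a=0$ in these coordinates, so by~\eqref{local} the third equation is $\EL(e_\alpha)=0$.
\end{proof}

\begin{remark}\label{sign}
In the statement in~\cite{Multi}, the last term of the second equation is printed as $C^\alpha_{ab}$. With the convention for the structure functions used there and here, it should be $C^\alpha_{ba}$, as it is in the Hamiltonian equations of the same paper.
\end{remark}

\subsection*{Noether's theorem}
Let $F$ be arbitrary again. The Lagrangian is \emph{invariant} under $\sigma\in\Sec(K)$ if $\dds L(\Psi_s\circ\phi)=0$ for every jet $\phi$. This is the condition written $d_{\sigma\spi}(L\omega)=0$ in~\cite{Multi}.

\begin{corollary}
Let $L$ be invariant under $\sigma$, and let $X$ be any section of $\T^E\Jpi$ with first component $\sigma$. Then $\Phi\spi{}\pb i_X\Theta_L$ is closed for every solution $\Phi$ of the Euler-Lagrange equations.
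\end{corollary}

\begin{proof}
In Proposition~\ref{variation}, both the left hand side and $\EL(\sigma)$ vanish.
\end{proof}

\section{The Hamiltonian formalism}
\label{Hamiltonian}

We now show that formula~\eqref{dTheta} also gives the equivalence of the Lagrangian and Hamiltonian equations. Here $F$ is arbitrary.

\subsection*{Hamilton equations}
Let $\dVpi=\dJpi/\R\omega$. The reduced Legendre map $\legd\colon\Jpi\to\dVpi$ sends $\phi$ to the class of $\leg(\phi)$. In coordinates it is $(x^i,u^A,y^\alpha_a)\mapsto(x^i,u^A,\mu^a_\alpha)$ with $\mu^a_\alpha=\partial L/\partial y^\alpha_a$. The Lagrangian is \emph{hyperregular} if $\legd$ is a diffeomorphism, and its Hamiltonian section is then $h=\leg\circ\legd^{-1}$.

Let $\Theta_h$ be the form on $\T^E\dVpi$ whose value at $\xi$ is $h(\xi)$, and put $\Omega_h=-d\Theta_h$. A solution of the \emph{Hamilton equations} is a morphism $\Lambda\colon F\to\T^E\dVpi$, projecting to the identity of $F$, such that $\Lambda\pb i_X\Omega_h=0$ for every $X$ vertical over $F$.

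\subsection*{Equivalence}
We use the universal property of the prolongation~\cite{HiMa}.

\begin{proposition}\label{universal}
The morphisms from a Lie algebroid $G\to Q$ to $\T^EP$ are the maps $b\mapsto(\Phi(b),T\psi(\rho(b)))$, where $\Phi\colon G\to E$ is a morphism and $\psi\colon Q\to P$ lifts $\ul\Phi$.
\end{proposition}

\begin{proof}
A vector bundle map to $\T^EP$ over $\psi$ commutes with $d$ on functions exactly when its second component is $T\psi\circ\rho$. In that case it also commutes with $d$ on their differentials. It commutes with $d$ on the forms on $E$ exactly when its first component is a morphism. These three kinds of forms generate all forms locally.
\end{proof}

In particular $\Phi\spi$ is a morphism. So is $\T\legd\colon(b,v)\mapsto(b,T\legd(v))$, which is an isomorphism when $L$ is hyperregular.

\begin{theorem}[Mart\'{\i}nez~\cite{Multi}]
For a hyperregular Lagrangian, $\Phi\mapsto\T\legd\circ\Phi\spi$ is a bijection from the solutions of the Euler-Lagrange equations to those of the Hamilton equations.
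\end{theorem}

\begin{proof}
The isomorphism $\T\legd$ preserves first components, and $(\T\legd)\pb\Theta_h=\Theta_L$ because $h\circ\legd=\leg$. It therefore identifies the solutions of the Hamilton equations with the morphisms $\Xi\colon F\to\T^E\Jpi$, projecting to the identity of $F$, such that $\Xi\pb i_X\Omega_L=0$ for all $X$ vertical over $F$. Since $\Phi\spi$ determines $\Phi$, it suffices to show that such a $\Xi$ is the jet prolongation of its first component $\Phi$.

Use $(x^i,u^A,\mu^a_\alpha)$ as coordinates on $\Jpi$ and take $X=(0,\partial/\partial\mu^a_\alpha)$. Formula~\eqref{dTheta} gives $i_Xd\Theta_L=\eta^\alpha_a-y^\alpha_a\omega$. By~\eqref{key},
$$
0=\Xi\pb i_Xd\Theta_L=(y^\alpha_a\circ\check\Phi-y^\alpha_a\circ\ul\Xi)\,\omega .
$$
Both $\ul\Xi$ and $\check\Phi$ lift $\ul\Phi$, so they coincide, and $\Xi=\Phi\spi$ by Proposition~\ref{universal}.
\end{proof}

\section{Examples}
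\label{examples}

\subsection*{The class of variations}
A morphism at which the action is stationary along all compactly supported curves of morphisms is in particular critical, and so it satisfies (2) and (3). The converse is false. Let $M=N=\R/\mathbb Z$ and $\omega=dt$, and let $E$ have a basis $\{e_0,e_1\}$ with $\rho(e_0)=\partial/\partial t$, $\rho(e_1)=0$ and $[e_0,e_1]=0$. Take $\pi=\rho$. Every section $\partial/\partial t\mapsto e_0+y(t)e_1$ is a morphism, and for $L=y^2/2$ the Euler-Lagrange equation is $\dot y=0$. The constant $y=1$ is a solution, but the action has derivative $1$ along the curve $y_s=1+s$. The variations of Definition~\ref{critical} are $y_s=y+s\dot g$, for $\sigma=g(t)e_1$.

\subsection*{A non-coordinate basis}
Let $M=N\times\R$ and $E=TM$, with the basis $e_a=\partial/\partial x^a+\Gamma_a(x)\,\partial/\partial u$ and $\partial/\partial u$. Then $C_{ab}=\partial_a\Gamma_b-\partial_b\Gamma_a$. The tangent map of a section $u(x)$ has $y_a=\partial_au-\Gamma_a$, and so $\partial_by_a-\partial_ay_b+C_{ba}=0$. This confirms the sign in Remark~\ref{sign}.

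\section{Conclusions and outlook}

Once the jet coordinates are represented by forms on $E$, the variational theorem reduces to the cancellation in~\eqref{dTheta} and the Leibniz rule in Proposition~\ref{variation}. The same two facts give the conservation laws and the passage to the Hamiltonian equations.

In the equivalence of (1) and (3), the hypothesis $F=TN$ was used only through Stokes' theorem. For another Lie algebroid $F$, suppose that $N$ has a positive density $\kappa$ such that $\int_Ng\,\kappa=0$ whenever $g\omega$ is the differential of a compactly supported form on $F$ (compare~\cite{EvLuWe}). Then the same proof applies to the action $\int_N(L\circ\check\Phi)\,\kappa$. We have not considered the case in which no such density exists.

\end{document}
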